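\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\DeclareMathOperator{\tr}{tr}
\newcommand{\der}{\mathrm{d}}
\newcommand{\dvol}{\mathrm{d}\,\mathrm{vol}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\kt}{\tilde{\kappa}}
\newcommand{\kh}{\hat{\kappa}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\title{A short proof of the harmonic mean bound for the spectral gap of reversible diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Veysseire bounded the spectral gap of a reversible diffusion from below by the harmonic mean of a curvature defined through couplings.
His theorem covers diffusion matrices other than the metric, and its proof in that generality uses coupled paths and a Feynman--Kac semigroup.
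We prove it with the second derivative test for a function of two points and one integration by parts.
\end{abstract}

\section*{Introduction}

Positive curvature makes a diffusion converge quickly to equilibrium, at a speed measured by the spectral gap.
Throughout, $(\M,g)$ is a compact connected Riemannian manifold of dimension $n$ without boundary, with distance $d$.
We use $g$ to identify vectors with covectors, and $2$-tensors with endomorphisms.
The spectral gap $\lambda_1$ of a generator $L$ is the smallest positive eigenvalue of $-L$.

The classical estimate for the Laplacian depends on the least value of the curvature (see \cite{lich}).
\begin{thm}[Lichnerowicz]
If $\Ric\geq Kg$ with a constant $K>0$, then $\lambda_1(\Delta)\geq\frac{n}{n-1}K$.
\end{thm}

In \cite{vey1}, Veysseire replaced this least value by an average.
\begin{thm}[Veysseire]\label{lap}
If $\Ric\geq\rho g$ with a positive continuous function $\rho$, and $\mu$ is the normalized volume, then
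$$\frac{1}{\lambda_1(\Delta)}\leq\int_\M\frac{\der\mu}{\rho}.$$
\end{thm}

In \cite{vey2}, he extended this to generators
$$Lf=\tfrac12\tr(A\nabla^2f)+\ip{F}{\nabla f}$$
whose symmetric diffusion matrix $A$ satisfies
$$\ip{(\nabla_uA)u}{u}=0\quad\text{for all }u\in\T\M.\leqno(H)$$
We take $A$ positive definite, as it is in the construction of the couplings and of the curvature in \cite{vey2}.
We take the coefficients smooth, although $\mathcal C^1$ is enough (Remark \ref{reg}).
The role of the Ricci curvature is now played by a variant $\kt(x,u)$ of Ollivier's coarse Ricci curvature \cite{olli}.
It is the best contraction rate between $x$ and an infinitely close point in the direction $u$, among the couplings which put no noise on the distance (Definition \ref{defk}).
Our subject is the following theorem.

\begin{thm}[Veysseire]\label{main}
Assume that $L$ satisfies $(H)$ and is reversible for the probability measure $\pi$.
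Let $k\geq0$ be a measurable function such that $k(x)\leq\kt(x,u)$ for all $x\in\M$ and all unit vectors $u\in\T_x\M$.
Then
$$\frac{1}{\lambda_1(L)}\leq\int_\M\frac{\der\pi}{k}.$$
\end{thm}

Theorem 8 of \cite{vey2} is the case where $k=\inf_u\kt(\cdot,u)$ and $k$ is bounded below by a positive constant.
The proof given there, the only one we know of, starts from optimal couplings of Gaussian measures.
It builds a diffusion on $\M\times\M$, bounds Lipschitz norms by a Feynman--Kac semigroup, estimates the decay of that semigroup through a constrained minimization, and transfers the decay to $L^2(\pi)$.

None of these steps is needed here.
We show directly from the definition of $\kt$ that, for any smooth $f$, the function $h=|\nabla f|$ and the vector field $u=\nabla f/h$ satisfy
\begin{equation}\label{key}
Lh\geq\ip{u}{\nabla Lf}+\kt(x,u)\,h\qquad\text{wherever }h>0.
\end{equation}
The proof uses no stochastic process, no semigroup and no curvature tensor, and it does not require computing $\kt$.
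Theorem \ref{main} follows by integrating (\ref{key}) against $h$ when $f$ is a first eigenfunction.

This last integration is Veysseire's own idea.
He used it for $A=\Id$, where (\ref{key}) comes from the Bochner formula \cite{vey1,vey2}.
That case was extended to manifolds with convex boundary by Kolesnikov and Milman \cite{km}, and through intertwinings by Arnaudon, Bonnefont and Joulin \cite{abj}.
For Brownian motion, pathwise couplings are known to imply (\ref{key}) by way of the heat semigroup \cite{bhs,bg}.
Our contribution is the direct proof of (\ref{key}) under $(H)$.
It borrows two devices.
One is to evaluate a coupling of generators \cite{cl} at an extremum of a function of two points, as in the method of Ishii and Lions \cite{il}; the link between the two is explained in \cite{pp}.
The other is to maximize difference quotients at a fixed scale, as Kuwada does in \cite{kuw}.

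A closed formula for $\kt(x,u)$ is also stated in \cite[Section 2.4]{vey2}.
So as not to depend on the computation behind it, we check separately that (\ref{key}), and hence Theorem \ref{main}, holds with that formula in place of $\kt$.
This check also leads to the dimensional bound \cite[Theorem 7]{vey2}, stated with the operators $\Gamma$ and $\Gamma_2$ of Bakry and \'Emery \cite{be}.

\begin{thm}[Veysseire]\label{dim}
Let $L=\frac12(\Delta-\ip{\nabla\varphi}{\nabla\,\cdot\,})$ with $\varphi$ smooth, and let $\pi$ be the probability measure proportional to $\mathrm e^{-\varphi}\dvol$.
Assume that $\Gamma_2(f)\geq\rho\,\Gamma(f)+\frac1{n'}(Lf)^2$ for all smooth $f$, where $\rho$ is a positive measurable function and $n'\in(0,\infty]$.
Then $n'>1$ and, for $0\leq c\leq\inf\rho$,
$$\lambda_1(L)\geq\frac{n'}{n'-1}\,c+\left(\int_\M\frac{\der\pi}{\rho-c}\right)^{-1}.$$
\end{thm}

Here $1/\infty=0$, and $\frac{n'}{n'-1}=1$ if $n'=\infty$.
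The choice $\varphi=0$, $n'=n$ gives Theorem \ref{lap} and its refinement \cite[Theorem 5]{vey2}.
For these statements, in which $A=\Id$, Veysseire's analytic proof was already short, and ours is essentially his with a quicker passage to finite $n'$.
The simplification we claim concerns the general Theorem \ref{main}.

Section \ref{mean} contains the integration step.
In Section \ref{curv} we define $\kt$ and prove (\ref{key}).
The theorems are deduced in Section \ref{bounds}.
The proof of Theorem \ref{main} needs only Lemmas \ref{int} and \ref{two}.

\section{Where the harmonic mean comes from}\label{mean}

We write $\Gamma(f_1,f_2)=\frac12\ip{A\nabla f_1}{\nabla f_2}$, $\Gamma(f)=\Gamma(f,f)$ and $\Gamma_2(f)=\frac12L\Gamma(f)-\Gamma(f,Lf)$.
Reversibility means that $\int f_1Lf_2\,\der\pi=-\int\Gamma(f_1,f_2)\,\der\pi$.
We use two standard facts about reversible elliptic operators on compact connected manifolds.
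There is a smooth nonconstant $f$ with $Lf=-\lambda_1f$, and every Lipschitz function $\psi$ satisfies the Poincar\'e inequality $\lambda_1\Var_\pi(\psi)\leq\int\Gamma(\psi)\,\der\pi$.

The next lemma is the argument of \cite{vey1,vey2}, with a truncation to handle the zeros of $h$.

\begin{lem}\label{int}
Let $h\geq0$ be Lipschitz on $\M$ and smooth on $\{h>0\}$, with $\int h\,\der\pi=1$.
Let $k\geq0$ be measurable, and assume that $kh\leq Lh+\lambda_1h$ on $\{h>0\}$.
Then
$$\left(\int\frac{\der\pi}{k}\right)^{-1}\leq\int kh^2\,\der\pi\leq\lambda_1.$$
\end{lem}

\noindent\textbf{Proof: }
The first inequality is trivial if $\int\der\pi/k=\infty$.
Otherwise it is the Cauchy--Schwarz inequality for $1=\int k^{-1/2}\cdot k^{1/2}h\,\der\pi$.

For the second, multiply the assumption by $h_\varepsilon=(h-\varepsilon)_+$, which is Lipschitz with compact support in $\{h>0\}$.
Integration by parts and the Poincar\'e inequality give
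$$\int khh_\varepsilon\,\der\pi\leq\lambda_1\int hh_\varepsilon\,\der\pi-\int\Gamma(h_\varepsilon)\,\der\pi\leq\lambda_1\left(\int hh_\varepsilon\,\der\pi-\Var_\pi(h_\varepsilon)\right).$$
As $\varepsilon\downarrow0$, the left side increases to $\int kh^2\,\der\pi$ and the right side tends to $\lambda_1(\int h\,\der\pi)^2=\lambda_1$. $\square$

\section{The curvature $\kt$ and the norm of the gradient}\label{curv}

We first recall the definition of $\kt$ from \cite[Section 2.4]{vey2} and deduce (\ref{key}) from it.
The last subsection, which is independent of the first two, deals with the closed formula.
Condition $(H)$ is assumed throughout, while reversibility is not used.

\subsection{Definition of $\kt$}

Let $x\neq y$ be at distance less than the injectivity radius, so that $d$ is smooth near $(x,y)$.
A \emph{coupling} at $(x,y)$ is a symmetric nonnegative endomorphism $\Sigma$ of $\T_x\M\oplus\T_y\M$ whose diagonal blocks are $A(x)$ and $A(y)$.
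For a function $\Phi$ which is smooth near $(x,y)$, set
$$L_\Sigma\Phi=\tfrac12\tr\big(\Sigma\,\nabla^2\Phi(x,y)\big)+\ip{(F(x),F(y))}{\nabla\Phi(x,y)}.$$
Thus $L_\Sigma$ acts as $L$ on functions of one of the two variables, and $L_\Sigma\Phi\geq0$ if $\Phi$ has a local minimum at $(x,y)$.
We call $\Sigma$ \emph{admissible} if the variance $\ip{\Sigma\nabla d}{\nabla d}$ of the distance is zero.
Since $\Sigma\geq0$, this is equivalent to $\Sigma\nabla d=0$.

\begin{defi}\label{defk}
For $x,y$ as above and for a unit vector $u\in\T_x\M$,
$$\kt(x,y)=\max_{\Sigma\ \mathrm{admissible}}\frac{-L_\Sigma d}{d(x,y)},\qquad\kt(x,u)=\varlimsup_{r\downarrow0}\kt(x,\exp_x(ru)).$$
\end{defi}

In \cite{vey2} the upper limit is a limit; we do not need its existence.

The maximum exists because the admissible couplings form a compact set, which is nonempty thanks to $(H)$.
Indeed, let $v$ and $v'$ be the unit velocities at $x$ and $y$ of the minimal geodesic from $x$ to $y$, so that $\nabla d=(-v,v')$.
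Integrating $(H)$ along this geodesic shows that $\ip{A(x)v}{v}$ and $\ip{A(y)v'}{v'}$ have a common value $a$.
With $(A(x)v)(A(y)v')^T/a$ as its off-diagonal block, $\Sigma$ is nonnegative by the Cauchy--Schwarz inequality, and $\ip{\Sigma\nabla d}{\nabla d}=a+a-2a=0$.

We use admissibility only through the following chain rule: for a smooth function $m(y,r)$,
\begin{equation}\label{chain}
L_\Sigma\big[m(y,d(x,y))\big]=Lm+(\partial_rm)\,L_\Sigma d,
\end{equation}
where $L$ acts on $y$ with $r$ fixed.
Indeed, every other term in the Hessian of $m(y,d(x,y))$ has $\nabla d$ as a tensor factor, so its contraction with $\Sigma$ is zero.

\subsection{The differential inequality}

\begin{lem}\label{two}
Inequality (\ref{key}) holds for every smooth function $f$.
\end{lem}

\noindent\textbf{Proof: }
Fix $x_0$ with $h(x_0)>0$, and write $u$ for $u(x_0)$.
For unit vectors $v\in\T_y\M$, set
$$q(y,r,v)=\frac{f(y)-f(\exp_y(-rv))}{r},\qquad Q(y,r)=\max_{|v|=1}q(y,r,v).$$
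The function $q$ extends smoothly across $r=0$, with $q(y,0,v)=\ip{\nabla f(y)}{v}$.
So $Q(\cdot,0)=h$, and $q(x_0,0,\cdot)$ has a unique maximum on the unit sphere, at $u$, which is nondegenerate.
By the implicit function theorem, for $(y,r)$ near $(x_0,0)$ the function $q(y,r,\cdot)$ has exactly one critical point in a fixed small neighborhood of $u$, and this point depends smoothly on $(y,r)$.
By compactness of the sphere, it is the point of maximum.
Hence $Q$ is smooth near $(x_0,0)$.

By the definition of $Q$,
$$\Phi(x,y):=d(x,y)\,Q(y,d(x,y))-f(y)+f(x)\geq0.$$
Let $\gamma(r)=\exp_{x_0}(ru)$, with $r>0$ small.
By the Gauss lemma, the sphere of center $\gamma(r)$ and radius $r$ is orthogonal at $x_0$ to $u$, hence to $\nabla f(x_0)$.
So $\dot\gamma(r)$ is a critical point of $q(\gamma(r),r,\cdot)$.
It is close to $u$, so it is the point of maximum, which means that $\Phi(x_0,\gamma(r))=0$.

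Thus $\Phi$ has a minimum at $(x_0,\gamma(r))$.
Take an admissible $\Sigma$ at this pair with $L_\Sigma d=-r\,\kt(x_0,\gamma(r))$.
By (\ref{chain}) with $m=rQ$,
$$0\leq\frac{L_\Sigma\Phi}{r}=LQ-\kt(x_0,\gamma(r))\,(Q+r\,\partial_rQ)-\frac{Lf(\gamma(r))-Lf(x_0)}{r},$$
where $Q$ and its derivatives are evaluated at $(\gamma(r),r)$.
As $r\downarrow0$, we have $LQ\to Lh(x_0)$ and $Q+r\,\partial_rQ\to h(x_0)>0$, and the last quotient tends to $\ip{u}{\nabla Lf(x_0)}$.
This gives (\ref{key}) at $x_0$. $\square$

\subsection{The closed formula}

Fix $x$ and a unit vector $u\in\T_x\M$.
Set $D=\nabla_uA$, $w=Au$, $a=\ip{w}{u}$, $b=Du$, and
$$A'=A-\frac{ww^T}{a},\qquad B=D-\frac{bw^T+wb^T}{a}.$$
Condition $(H)$ says that $b\perp u$, so $Bu=0$.
Also $A'u=0$, and $A'$ is positive definite on $u^\perp$ by the Cauchy--Schwarz inequality.
So there is a unique symmetric $N$ with $Nu=0$ and $A'N+NA'=B$.
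Explicitly, $N_{ij}=B_{ij}/(\alpha_i+\alpha_j)$ in an orthonormal basis of $u^\perp$ where $A'=\mathrm{diag}(\alpha_i)$.
In this notation, the expression given for $\kt(x,u)$ in \cite[Section 2.4]{vey2} is
$$\kh(x,u)=\kappa_0(x,u)-\frac{|b|^2}{2a}-\frac14\tr(BN),$$
where
$$\kappa_0(x,u)=\tfrac12A^{ij}R_{ikjl}u^ku^l-\ip{u}{\nabla_uF}$$
and the sign of the Riemann tensor is such that $g^{ij}R_{ikjl}=\Ric_{kl}$.
We call it $\kh$ because we never use the equality $\kh=\kt$.

\begin{lem}\label{closed}
Inequality (\ref{key}) holds for every smooth $f$ with $\kh$ in place of $\kt$.
\end{lem}

\noindent\textbf{Proof: }
By homogeneity, assume that $h=1$ at the point considered.
Let $S=\nabla^2f$ at this point, so that $\nabla h=Su$.
Differentiation gives
\begin{align*}
\tfrac12L(h^2)&=\tfrac12A^{ij}u^k\nabla_i\nabla_j\nabla_kf+\ip{Su}{F}+\tfrac12\tr(SAS),\\
\ip{u}{\nabla Lf}&=\tfrac12A^{ij}u^k\nabla_k\nabla_i\nabla_jf+\ip{Su}{F}+\tfrac12\tr(DS)+\ip{u}{\nabla_uF}.
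\end{align*}
Subtracting and commuting the covariant derivatives, we get the Bochner formula for $L$ (compare \cite[Lemma 24]{vey2}):
\begin{equation}\label{boch}
\tfrac12L(h^2)-\ip{u}{\nabla Lf}=\kappa_0(x,u)+\tfrac12\tr(SAS)-\tfrac12\tr(DS).
\end{equation}
Let $P=\Id-uu^T$.
Since $\frac12L(h^2)=Lh+\frac12\ip{ASu}{Su}$, this reads
$$Lh-\ip{u}{\nabla Lf}=\kappa_0(x,u)+\tfrac12\tr(PSASP)-\tfrac12\tr(DS).$$
Put $S'=PSP$ and $z=PSw$.
From $A'=PA'P$, $B=PBP$ and $b=Pb$, we obtain
$$\tr(PSASP)=\tr(S'A'S')+\frac{|z|^2}{a},\qquad\tr(DS)=\tr(BS')+\frac{2\ip{b}{z}}{a}.$$
Moreover $\tr(BS')=2\tr(NA'S')$ and $\tr(BN)=2\tr(NA'N)$.
Completing the squares in $S'$ and in $z$ gives
$$Lh-\ip{u}{\nabla Lf}=\kh(x,u)+\tfrac12\tr\big((S'-N)A'(S'-N)\big)+\frac{|z-b|^2}{2a},$$
and the last two terms are nonnegative. $\square$

\section{Proofs of the bounds for the spectral gap}\label{bounds}

Let $f$ be nonconstant with $Lf=-\lambda_1f$, scaled so that $h=|\nabla f|$ satisfies $\int h\,\der\pi=1$.
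The function $h$ is Lipschitz, and smooth where it is positive.

\medskip
\noindent\textbf{Proof of Theorem \ref{main}: }
We have $\ip{u}{\nabla Lf}=-\lambda_1h$, so Lemma \ref{two} gives $kh\leq Lh+\lambda_1h$ on $\{h>0\}$.
Lemma \ref{int} concludes. $\square$

\medskip
With Lemma \ref{closed} instead of Lemma \ref{two}, the same lines prove Theorem \ref{main} for $\kh$.

\medskip
\noindent\textbf{Proof of Theorem \ref{dim}: }
Here $A=\Id$, so $D=0$, $\kh=\kappa_0$, and the left side of (\ref{boch}) is $2\Gamma_2$.
Applying the assumption to a function with unit gradient $u$ and zero Hessian at $x$ gives $\rho(x)\leq\kh(x,u)$.
By Lemmas \ref{closed} and \ref{int}, the number $E=\int\rho h^2\,\der\pi$ therefore satisfies $0<E\leq\lambda_1$.

Next we integrate the assumption for the eigenfunction $f$, as in Lichnerowicz's proof.
Both $\Gamma_2(f)$ and $(Lf)^2$ have integral $\lambda_1\int\Gamma(f)\,\der\pi$, and $\Gamma(f)=h^2/2$.
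So $E\leq(1-\frac1{n'})\lambda_1\int h^2\,\der\pi$, and in particular $n'>1$.
Using the Cauchy--Schwarz inequality as in Lemma \ref{int}, we get
$$\left(\int\frac{\der\pi}{\rho-c}\right)^{-1}\leq E-c\int h^2\,\der\pi\leq\frac{E}{\lambda_1}\left(\lambda_1-\frac{n'}{n'-1}\,c\right).$$
The last bracket is thus nonnegative, and $E/\lambda_1\leq1$ gives the result. $\square$

\begin{rmk}\label{reg}
Theorem \ref{main} remains true, for $\kt$ and for $\kh$, when $A$ and $F$ are only $\mathcal C^1$.
The proofs of Lemmas \ref{two} and \ref{closed} for smooth $f$ are unchanged.
At each point, (\ref{key}) is an inequality between the derivatives of $f$ of order at most three, so it holds almost everywhere on $\{h>0\}$ for $f\in W^{3,p}$ with $p>n$.
Eigenfunctions belong to this space by elliptic regularity.
Then $h$ is Lipschitz, and locally $W^{2,p}$ on $\{h>0\}$, which is all that the proof of Lemma \ref{int} requires.
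\end{rmk}

\end{document}
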